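\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\trace}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mlemma}[thm]{Main Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Stability and Total Curvature of Scalar-Flat Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction.}

A \emph{hypersurface} of $\R^4$ is a smooth immersion $X\colon M\to\R^4$
of a connected three-manifold without boundary. Let
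$\kappa_1,\kappa_2,\kappa_3$ be the eigenvalues of its shape operator $S$.
Their sum $H$ is the \emph{mean curvature}, their product $K$ is the
\emph{Gauss--Kronecker curvature}, and $\int_M|K|\,dV$ is the \emph{total
curvature}. The hypersurface is \emph{scalar-flat} if
$\kappa_1\kappa_2+\kappa_1\kappa_3+\kappa_2\kappa_3=0$. If in addition $K$
has no zeros, then $H^2=|S|^2>0$, and we choose the unit normal
$N\colon M\to\s^3$ so that $H>0$. Scalar-flat hypersurfaces are the
critical points of $\int H\,dV$, \cite{Reilly}. Such a hypersurface is
\emph{stable} if the second variation is non-negative, that is, if
\begin{equation}\label{stable}
\int_M g\big((HI-S)\nabla^g f,\nabla^g f\big)\,dV\ \ge\ -3\int_M Kf^2\,dV
\end{equation}
for all $f\in C_c^\infty(M)$, where $g$ is the induced metric.

\begin{theorem}\label{thm:finite}
A complete scalar-flat hypersurface of $\R^4$ with nowhere zero
Gauss--Kronecker curvature and finite total curvature is not stable.
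\end{theorem}

A complete orientable stable minimal surface in $\R^3$ is a plane, by the
theorem of do~Carmo and Peng~\cite{dCP}, Fischer-Colbrie and
Schoen~\cite{FCS}, and Pogorelov~\cite{Pogorelov}. As a counterpart,
Alencar, do~Carmo and Elbert~\cite{ACE} conjectured that $\R^4$ contains no
complete stable scalar-flat hypersurface with $K$ nowhere zero. Do~Carmo
and Elbert~\cite{dCE} proved this for proper immersions with
$\int_M|S|^3\,dV<\infty$. (This integral is also called the total curvature
in the literature.) Alencar, Santos and Zhou~\cite{ASZ} obtained the
conclusion under a growth condition on the integral of $H^3=|S|^3$. Silva
Neto treated the case where the volume grows polynomially and $|K|/H^3$ is
bounded away from zero~\cite{SN1}, and the case where the integral of $H$
grows polynomially and $|K|$ is bounded away from zero~\cite{SN2}. Each of
these results assumes some control of the mean curvature. We always have
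$|K|\le H^3$, but there is no inequality in the other direction, and
Theorem~\ref{thm:finite} assumes nothing about $H$, the volume, the
topology, or properness.

The integral of $|K|$ is the volume of the Gauss image counted with
multiplicity. Our proof allows it to be infinite, as long as it grows more
slowly than quadratically. Let $B_L$ be the geodesic ball of $(M,g)$ of
radius $L$ about a fixed point.

\begin{definition}
Put $T(L)=\int_{B_L}|K|\,dV$. The \emph{order} of the hypersurface is
$$
\alpha(M)=\liminf_{L\to\infty}\frac{\log T(L)}{\log L}\in[0,\infty].
$$
\end{definition}

When $K$ has no zeros, $N$ is a local diffeomorphism and pulls the metric of
$\s^3$ back to a metric $g_0$ on $M$. Let $\lambda(M)$ be the infimum of the
Rayleigh quotient of $g_0$ over non-zero functions with compact support, and
define $\lambda(\Omega)$ in the same way for open sets
$\Omega\subseteq\s^3$. Stability is equivalent to $\lambda(M)\ge3$
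(Proposition~\ref{gauss} below), so Theorem~\ref{thm:finite} is contained in
the case $\alpha(M)=0$ of the following.

\begin{theorem}\label{thm:order}
Let $M$ be a complete scalar-flat hypersurface of $\R^4$ with nowhere zero
Gauss--Kronecker curvature. If $\alpha(M)<2$, then
$$
\lambda(M)\le\tfrac32\,\alpha(M).
$$
In particular $M$ is not stable.
\end{theorem}

This does not prove the conjecture of~\cite{ACE} in full, as hypersurfaces
of order at least two are not covered. It does show that a counterexample
would have to be large. It also gives, for order zero, an analogue of
Osserman's theorem~\cite{Osserman} on the values omitted by the Gauss map of
a minimal surface.

\begin{corollary}
Let $M$ be a complete scalar-flat hypersurface of $\R^4$ with nowhere zero
Gauss--Kronecker curvature.
\begin{enumerate}
\item If the Gauss map has bounded multiplicity, then $M$ is not stable.
\item If $M$ is stable and $\beta<2$, then for all sufficiently large $L$
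$$
\int_{B_L}|K|\,dV\ge L^{\beta},\qquad \int_{B_L}H\,dV\ge L^{\beta+2}.
$$
\item If $\alpha(M)=0$, then $\s^3\smallsetminus N(M)$ has capacity zero.
\end{enumerate}
\end{corollary}

The omitted set need not be empty. The Schwarzschild hypersurface
$x_4^2=4\big((x_1^2+x_2^2+x_3^2)^{1/2}-1\big)$ is complete and scalar-flat,
and its Gauss map is a diffeomorphism onto the complement of two points.

The paper is arranged as follows. Section~\ref{sec:prelim} restates the
problem in the metric $g_0$. Section~\ref{sec:radii} collects identities for
the principal radii of curvature, among them a spherical form of an
inequality of Gleason and Wolff~\cite{GW}. In Section~\ref{sec:proof} the
theorems are reduced to the existence of a function that differs from the
logarithm of the largest radius by a bounded amount and satisfies a
differential inequality in divergence form. The reduction uses negative
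powers of the radius as test functions, in the manner of~\cite{dCP}
and~\cite{SSY}. The function itself, which is the new ingredient, is
constructed in Section~\ref{sec:main}.

\section{Preliminaries on the Gauss map.}\label{sec:prelim}

From now on $M$ is a complete scalar-flat hypersurface with $K\ne0$ and
$H>0$. The symbols $\la\,,\ra$, $|\cdot|$, $\nabla$, $\dv$ and $\Delta$
refer to $g_0$. This metric has constant curvature one and volume element
$dV_0=|K|\,dV$, and it is in general incomplete. Our sign convention is
$dN=-dX\circ S$. Put
$$
A=-S^{-1},\qquad\text{so that}\qquad dX=dN\circ A .
$$
Then $A$ is self-adjoint for $g_0$, and a tangent vector $\xi$ has
$g$-length $|A\xi|$. We call the eigenvalues of $A$ the \emph{principal
radii}. The next proposition is well known; its last part underlies the
stability criterion of~\cite{ACE}.

\begin{prop}\label{gauss}
We have $K<0$, and the principal radii can be written as
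\begin{equation}\label{abc}
r_1=a,\quad r_2=-b,\quad r_3=-c,\qquad\text{where}\quad a=b+c,\quad b\ge c>0 .
\end{equation}
Also $H\,dV=\frac12|A|^2\,dV_0$. The hypersurface is stable if and only if
$\lambda(M)\ge3$.
\end{prop}

\begin{proof}
Dividing the scalar-flat condition by $K$ gives $\trace A=0$. Hence
$$
H/K=r_1r_2+r_1r_3+r_2r_3=-\tfrac12|A|^2 .
$$
This shows that $K<0$ and proves the formula for $H\,dV$. As
$\det A=-1/K>0$ and $\trace A=0$, we obtain~\eqref{abc}.

If $\{i,j,k\}=\{1,2,3\}$, the $i$-th eigenvalue of $HI-S$ is
$\kappa_j+\kappa_k=-\kappa_j\kappa_k/\kappa_i=|K|r_i^2$. A $g$-unit vector in
the $i$-th principal direction has $g_0$-length $1/|r_i|$.
Thus~\eqref{stable} reads $\int|\nabla f|^2\,dV_0\ge3\int f^2\,dV_0$.
\end{proof}

Completeness will be used only through the following cutoff functions.

\begin{lemma}\label{cutoff}
For every $L>0$ there is a compactly supported Lipschitz function
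$\eta\colon M\to[0,1]$ that equals $1$ on $B_{L/2}$, vanishes outside
$B_L$, and satisfies $|\nabla\eta|\le 2a/L$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\rho$ be the $g$-distance from the center of $B_L$. Since
$|A\xi|\le a|\xi|$, we have $|\nabla\rho|\le a$ almost everywhere. Take
$\eta=\min\{1,(2-2\rho/L)_+\}$. Its support is compact because $g$ is
complete.
\end{proof}

A compact set $E\subset\s^3$ has \emph{capacity zero} if there are Lipschitz
functions, each equal to $1$ near $E$, that tend to $0$ in $W^{1,2}(\s^3)$.

\begin{lemma}\label{image}
Let $\Omega=N(M)$. Then $\lambda(\Omega)\le\lambda(M)$. If
$\lambda(\Omega)=0$, then $\s^3\smallsetminus\Omega$ has capacity zero.
\end{lemma}

\begin{proof}
For $h\in C_c^\infty(M)$ let $N_*h$ be the function on $\s^3$ obtained by
summing $h$ over the fibers of $N$. A partition of unity shows that
$N_*h\in C^\infty_c(\Omega)$ and that its integral is $\int h\,dV_0$. Given
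$f\in C_c^\infty(M)$, put $\bar f=(N_*f^2)^{1/2}$. By the Cauchy--Schwarz
inequality, $|\nabla\bar f|^2\le N_*|\nabla f|^2$ wherever $\bar f>0$. So
$\bar f$ is Lipschitz, has compact support in $\Omega$, and has Rayleigh
quotient at most that of $f$.

If $\lambda(\Omega)=0$, choose $f_j\in C_c^\infty(\Omega)$ with
$\|f_j\|_{L^2}=1$ and $\|\nabla f_j\|_{L^2}\to0$. By the Poincar\'e
inequality on $\s^3$, a subsequence converges in $W^{1,2}$ to a constant
$f_\infty\ne0$. The functions $1-f_j/f_\infty$ then show that the complement
of $\Omega$ has capacity zero.
\end{proof}

\section{Formulas for the principal radii.}\label{sec:radii}

At a given point let $e_1,e_2,e_3$ be an orthonormal basis with
$Ae_i=r_ie_i$, and put $A_{ijk}=\la(\nabla_{e_k}A)e_i,e_j\ra$. The tangential
part of $d(dN\circ A)=d(dX)=0$ is the Codazzi equation, which says that
$A_{ijk}$ is symmetric in all three indices. Since $\trace A=0$, we also have
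$\sum_iA_{iik}=0$. For a Codazzi tensor on a three-manifold of curvature one,
commuting derivatives gives
$\Delta A=\nabla^2\trace A+3A-(\trace A)I$. In our case this is
\begin{equation}\label{simons}
\Delta A=3A .
\end{equation}

Gleason and Wolff~\cite{GW}, in their work on a theorem of Lewy~\cite{Lewy},
showed that $\log|\det D^2w|$ is superharmonic when $w$ is a harmonic
function of three variables. The same computation on the sphere gives:

\begin{prop}\label{logdet}
For each $k$ let $i,j$ be the two remaining indices, and put
$$
q_k=\frac1{r_k}\left(r_j\frac{A_{iik}}{r_i}+r_i\frac{A_{jjk}}{r_j}\right).
$$
Then $\Delta\log\det A=9-q_1^2-q_2^2-q_3^2$.
\end{prop}

\begin{proof}
By~\eqref{simons},
$$
\Delta\log\det A=\trace(A^{-1}\Delta A)-\sum_{i,j,k}\frac{A_{ijk}^2}{r_ir_j}
=9-\sum_{i,j,k}\frac{A_{ijk}^2}{r_ir_j}.
$$
The coefficient of $A_{123}^2$ in the sum is
$2(r_1+r_2+r_3)/(r_1r_2r_3)=0$. Now fix $k$, let $i,j$ be the remaining
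indices, and put $z_l=A_{llk}/r_l$. The terms containing $A_{11k}$,
$A_{22k}$ and $A_{33k}$ add up to
$$
z_k^2+\Big(1+\frac{2r_i}{r_k}\Big)z_i^2+\Big(1+\frac{2r_j}{r_k}\Big)z_j^2 .
$$
Substitute $r_kz_k=-r_iz_i-r_jz_j$, and use $(r_i+r_k)^2=r_j^2$ and
$(r_j+r_k)^2=r_i^2$. The expression becomes
$(r_jz_i+r_iz_j)^2/r_k^2=q_k^2$.
\end{proof}

On the open set where $c<b$ the radii are distinct. There they are smooth,
and the $e_i$ are smooth up to sign. We write $a_k,b_k,c_k$ for the
derivatives of $a,b,c$ along $e_k$, and put $t=A_{123}$. Differentiating
$Ae_i=r_ie_i$ gives
\begin{equation}\label{first}
e_k(r_i)=A_{iik},\qquad
\la\nabla_{e_k}e_i,e_j\ra=\frac{A_{ijk}}{r_i-r_j}\quad(i\ne j).
\end{equation}

\begin{prop}\label{lap}
Where $c<b$,
\begin{align*}
\Delta b&=3b+2\,\frac{b_1^2+a_2^2+t^2}{a+b}+2\,\frac{b_3^2+c_2^2+t^2}{b-c},\\
\Delta c&=3c+2\,\frac{c_1^2+a_3^2+t^2}{a+c}-2\,\frac{b_3^2+c_2^2+t^2}{b-c}.
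\end{align*}
\end{prop}

\begin{proof}
Apply the formula for the second derivative of a simple eigenvalue along the
geodesics tangent to $e_1,e_2,e_3$, using parallel frames. This gives
$$
\Delta r_i=\la(\Delta A)e_i,e_i\ra+2\sum_{j\ne i}\sum_k\frac{A_{ijk}^2}{r_i-r_j}.
$$
The first term is $3r_i$ by~\eqref{simons}. For $i\ne j$, symmetry
and~\eqref{first} give $\sum_kA_{ijk}^2=e_j(r_i)^2+e_i(r_j)^2+t^2$. Now take
$i=2$ and $i=3$.
\end{proof}

We will also use the vector field
$$
Y=(\dv e_3)\,e_3-\nabla_{e_3}e_3 .
$$
It does not depend on the sign of $e_3$, so it is smooth wherever $c<b$. Such
fields and their divergences are standard in the theory of foliations and
distributions; see Walczak~\cite{Walczak}.

\begin{prop}\label{Y}
Where $c<b$,
\begin{align*}
Y&=-\frac{c_1}{a+c}\,e_1+\frac{c_2}{b-c}\,e_2
-\Big(\frac{a_3}{a+c}+\frac{b_3}{b-c}\Big)e_3,\\
\dv Y&=2\,\frac{a_3b_3+t^2}{(a+c)(b-c)}-2 .
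\end{align*}
\end{prop}

\begin{proof}
Let $\omega_{kj}=\la\nabla_{e_k}e_3,e_j\ra$. Then $\omega_{k3}=0$, and
by~\eqref{first}
\begin{align*}
(\omega_{11},\omega_{21},\omega_{31})&=\frac{(-a_3,\,-t,\,c_1)}{a+c},&
(\omega_{12},\omega_{22},\omega_{32})&=\frac{(t,\,-b_3,\,-c_2)}{b-c}.
\end{align*}
This gives the first formula. For any vector field $e$ the Ricci identity
yields
$$
\dv\big((\dv e)e-\nabla_ee\big)
=(\dv e)^2-\trace(\nabla e\circ\nabla e)-\operatorname{Ric}(e,e).
$$
For $e=e_3$ the right side is
$2(\omega_{11}\omega_{22}-\omega_{12}\omega_{21})-2$, which gives the second
formula.
\end{proof}

\section{Hypersurfaces of order less than two.}\label{sec:proof}

The gradient of the cutoff in Lemma~\ref{cutoff} is of size $a/L$, and we
have no bound on $a$. To compensate, we multiply the cutoff by a function
that decays as $a$ grows. By Proposition~\ref{logdet}, the energy of a
negative power of $\det A$ can be estimated. But $\det A=abc$ can be small
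where $a$ is large. The following result supplies a replacement for
$\frac13\log\det A$ that does not have this defect.

\begin{mlemma}\label{main}
For every $\e\in(0,1)$ there are a smooth function $u$ on $M$, a smooth
vector field $W$ on $M$, and a constant $C_\e>0$ such that
$|u-\log a|\le C_\e$ and
\begin{equation}\label{key}
2\sigma\la W,\nabla u\ra-\dv W\ \ge\
(2\sigma-\e)|\nabla u|^2+C_\e^{-1}|W|^2-(6+\e)
\end{equation}
at every point of $M$ and for every $\sigma\in[0,1]$.
\end{mlemma}

\begin{proof}[Proof of Theorem~\ref{thm:order} assuming the Main Lemma]
Fix $\gamma$ with $\alpha(M)<2\gamma<2$. By the definition of the order,
\begin{equation}\label{growth}
\liminf_{L\to\infty}L^{-2\gamma}T(L)=0 .
\end{equation}
Fix $\e\in(0,\gamma)$ and take $u$ and $W$ from the Main Lemma. In this proof
$C$ denotes constants that do not depend on $L$, and all integrals are taken
with respect to $dV_0$. For $L>1$ let $\eta$ be as in Lemma~\ref{cutoff}, and
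put
$$
\Phi=\min\{e^{-2\gamma u},\,L^{2-2\gamma}e^{-2u}\},\qquad
F=(e^{-\gamma u}-L^{-\gamma})_+ .
$$
Both functions are locally Lipschitz. Almost everywhere
$\nabla\Phi=-2\sigma\Phi\nabla u$, where $\sigma=\gamma$ on $\{u\le\log L\}$
and $\sigma=1$ on $\{u>\log L\}$. Since $a\le Ce^u$, we have
$\Phi|\nabla\eta|^2\le CL^{-2\gamma}$, and therefore
\begin{equation}\label{error}
\int\Phi|\nabla\eta|^2\le CL^{-2\gamma}T(L).
\end{equation}

The field $\eta^2\Phi W$ is Lipschitz with compact support, so its divergence
integrates to zero. That is,
$$
\int\eta^2\Phi\big(2\sigma\la W,\nabla u\ra-\dv W\big)
=2\int\eta\Phi\la W,\nabla\eta\ra .
$$
On the left we use~\eqref{key} and $\sigma\ge\gamma$. On the right we use
$$
2\eta|W||\nabla\eta|\le C_\e^{-1}\eta^2|W|^2+C_\e|\nabla\eta|^2
$$
and~\eqref{error}. The terms containing $|W|^2$ cancel, and what remains is
\begin{equation}\label{cacc}
(2\gamma-\e)\int\eta^2\Phi|\nabla u|^2\le(6+\e)\int\eta^2\Phi
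+CL^{-2\gamma}T(L).
\end{equation}

The function $F$ vanishes on $\{u\ge\log L\}$, and $\Phi=e^{-2\gamma u}$ on the
complement of this set. Hence
$$
F^2\le\Phi,\qquad |\nabla F|^2\le\gamma^2\Phi|\nabla u|^2
\quad\text{almost everywhere.}
$$
Also $\Phi^{1/2}\le e^{-\gamma u}\le F+L^{-\gamma}$, so
$\Phi\le(1+\e)F^2+CL^{-2\gamma}$. Combining these inequalities
with~\eqref{error} and~\eqref{cacc} gives
\begin{align*}
\int|\nabla(\eta F)|^2
&\le(1+\e)\gamma^2\int\eta^2\Phi|\nabla u|^2+C\int\Phi|\nabla\eta|^2\\
&\le\frac{(1+\e)^2(6+\e)\gamma^2}{2\gamma-\e}\int\eta^2F^2
+CL^{-2\gamma}T(L).
\end{align*}
As $L\to\infty$ the function $\eta F$ converges to $e^{-\gamma u}$ uniformly
on $B_1$. So $\int\eta^2F^2$ is bounded below by a positive constant for
large $L$. Divide by this integral and use~\eqref{growth} to obtain
$$
\lambda(M)\le\frac{(1+\e)^2(6+\e)\gamma^2}{2\gamma-\e}.
$$
Letting $\e\to0$ gives $\lambda(M)\le3\gamma$. Letting $2\gamma$ decrease to
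$\alpha(M)$ then gives $\lambda(M)\le\frac32\alpha(M)<3$. By
Proposition~\ref{gauss}, $M$ is not stable.
\end{proof}

\begin{proof}[Proof of the Corollary]
If $N$ takes each value at most $k$ times, the total curvature is at most
$2\pi^2k$. So (1) follows from Theorem~\ref{thm:finite}.

If $M$ is stable, then $\alpha(M)\ge2$ by Theorem~\ref{thm:order}. Thus for
every $\beta'<2$ we have $T(L)\ge L^{\beta'}$ for large $L$. Applying
stability to the cutoff of Lemma~\ref{cutoff}, and using $a^2\le|A|^2$ and
Proposition~\ref{gauss}, we get
$$
3T(L/2)\le\int|\nabla\eta|^2\,dV_0\le\frac4{L^2}\int_{B_L}a^2\,dV_0
\le\frac8{L^2}\int_{B_L}H\,dV .
$$
Taking $\beta'>\beta$ proves (2).

If $\alpha(M)=0$, then $\lambda(M)=0$ by Theorem~\ref{thm:order}, and (3)
follows from Lemma~\ref{image}.
\end{proof}

\section{Nearly degenerate points and the proof of the main lemma.}
\label{sec:main}

We will take $u=\frac13\log\det A$ and $W=\nabla u$, except where $c/b$ is
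small. There we add to $u$ a slowly bending function of $\log(c/b)$, which
gradually removes the dependence on $c$. This creates an unfavorable multiple
of $t^2$ in $\Delta u$. The gradients of the radii do not control $t$, so
this term has to be cancelled exactly, and the field $Y$ is used to cancel
it.

\subsection{Expansions where the least radius is small.}
Put
$$
\tau=c/b,\qquad s=\log\tau,\qquad U=\{\tau<1/2\}.
$$
On $U$ define
$$
x=\nabla\log b,\qquad y=\nabla\log c,\qquad w=t/b,\qquad
\Sigma=|x|^2+|y|^2 ,
$$
and let $x_k,y_k$ be the components of $x,y$ in the frame $e_k$. Then
$\nabla s=y-x$ and
\begin{gather*}
b_k=bx_k,\qquad c_k=b\tau y_k,\qquad a_k=b(x_k+\tau y_k),\\
a+b=b(2+\tau),\qquad a+c=b(1+2\tau),\qquad b-c=b(1-\tau).
\end{gather*}
Throughout this section the constants implied by $O(\cdot)$ are absolute. Note
that $\Sigma$ does not involve $w$. Finally, on $U$ let
$$
m=\frac{9(1+\tau)}{2+\tau},\qquad Z=\nabla s+mY .
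$$

\begin{lemma}\label{expand}
On $U$,
\begin{align}
\nabla\log\det A&=2x+y+O(\tau\Sigma^{1/2}),\label{e1}\\
\Delta\log\det A&=9-|y|^2-4x_3^2+4x_3y_3+O(\tau\Sigma),\label{e2}\\
mY&=-9x_3e_3+O(\tau\Sigma^{1/2}),\label{e3}\\
\dv Z&=-9-|y|^2+2x_3^2+4x_3y_3+O\big(\tau(1+\Sigma)\big).\label{e4}
\end{align}
\end{lemma}

\begin{proof}
Formula~\eqref{e1} follows from $\nabla\log a=(x+\tau y)/(1+\tau)$. The
quantities in Proposition~\ref{logdet} are
$$
q_1=-\frac{y_1+\tau x_1}{1+\tau},\qquad
q_2=-(1+\tau)y_2+\frac{\tau(x_2+\tau y_2)}{1+\tau},\qquad
q_3=\frac{y_3-(2+\tau)x_3}{1+\tau}.
$$
So $q_1^2+q_2^2+q_3^2=y_1^2+y_2^2+(y_3-2x_3)^2+O(\tau\Sigma)$, which
gives~\eqref{e2}. By Proposition~\ref{Y} we have
$Y=-2x_3e_3+O(\tau\Sigma^{1/2})$. As $m=\frac92+O(\tau)$, this
gives~\eqref{e3}.

To prove~\eqref{e4}, let $D=(1+2\tau)(1-\tau)$. Proposition~\ref{lap} yields
\begin{align*}
\Delta\log b
&=3-|x|^2+2\,\frac{x_1^2+(x_2+\tau y_2)^2+w^2}{2+\tau}
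+2\,\frac{x_3^2+\tau^2y_2^2+w^2}{1-\tau}\\
&=3+x_3^2+\frac{6w^2}{(2+\tau)(1-\tau)}+O(\tau\Sigma).
\end{align*}
Using also $(1+2\tau)^{-1}-(1-\tau)^{-1}=-3\tau/D$, it yields
\begin{align*}
\Delta\log c
&=3-|y|^2+\frac2\tau\left(
\frac{\tau^2y_1^2+(x_3+\tau y_3)^2+w^2}{1+2\tau}
-\frac{x_3^2+\tau^2y_2^2+w^2}{1-\tau}\right)\\
&=3-|y|^2-6x_3^2+4x_3y_3-\frac{6w^2}{D}+O(\tau\Sigma).
\end{align*}
The function $m$ was chosen so that
$$
\frac6D+\frac6{(2+\tau)(1-\tau)}=\frac{18(1+\tau)}{(2+\tau)D}=\frac{2m}D .
$$
Therefore
$$
\Delta s=-|y|^2-7x_3^2+4x_3y_3-\frac{2m}Dw^2+O(\tau\Sigma).
$$
On the other hand, Proposition~\ref{Y} gives
$$
m\dv Y=\frac{2m}D\big(x_3(x_3+\tau y_3)+w^2\big)-2m
=9x_3^2-9+\frac{2m}Dw^2+O\big(\tau(1+\Sigma)\big).
$$
Since $\nabla\tau=\tau(y-x)$, we have $\la\nabla m,Y\ra=O(\tau\Sigma)$. Now
$\dv Z=\Delta s+m\dv Y+\la\nabla m,Y\ra$. The terms containing $w^2$ cancel,
and~\eqref{e4} follows.
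\end{proof}

The leading terms of the computation in the next subsection form a quadratic
form in $x$ and $y$, for which we need the following estimate.

\begin{lemma}\label{form}
Let $0<\theta\le\frac13$ and $0\le\nu\le3-9\theta$. For $x,y\in\R^3$ put
$\ell=(1-\theta)x+\theta y$ and
$$
Q=\theta|y|^2+2(1-\theta)x_3^2-4\theta x_3y_3+2\nu x_3\ell_3 .
$$
Then $Q\ge0$, and $|x|^2+\theta|y|^2\le C_0(Q+|\ell|^2)$ for an absolute
constant $C_0$.
\end{lemma}

\begin{proof}
Let $v=y-(2-\nu)x_3e_3$. Completing the square gives
$$
Q=\theta|v|^2+\big(2(1-\theta)(1+\nu)-\theta(2-\nu)^2\big)x_3^2 .
$$
Since $\theta\le\frac13$ and $0\le\nu\le3$, the coefficient of $x_3^2$ is at
least
$$
\tfrac43(1+\nu)-\tfrac13(2-\nu)^2=\tfrac13\nu(8-\nu)\ge0 .
$$
So $Q\ge\theta|v|^2$. Next,
$$
\ell-\theta v=\big((1-\theta)x_1,\ (1-\theta)x_2,\ (1+\theta-\theta\nu)x_3\big).
$$
As $\theta\nu\le\theta(3-9\theta)\le\frac14$, each of the three coefficients
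is at least $\frac23$. Hence $|x|\le\frac32(|\ell|+\theta|v|)$. Together with
$|y|\le|v|+2|x|$ and $\theta|v|^2\le Q$, this proves the lemma.
\end{proof}

\subsection{Proof of the Main Lemma.}
Fix a smooth function $\chi\colon\R\to\R$ with $0\le\chi'\le1$, with $\chi=0$
on $[0,\infty)$, and with $\chi'=1$ on $(-\infty,-1]$. Then
$z\le\chi(z)\le0$ for $z\le0$. Let $\delta\in(0,\frac14)$, to be chosen in
terms of $\e$, and define functions of one variable by
$$
\theta(s)=\tfrac13\exp\big(\delta\chi(s-\log\delta)\big),\qquad
p(s)=\tfrac13-\theta(s),\qquad
\Psi(s)=\int_s^\infty p(z)\,dz .
$$
Thus $0<\theta\le\frac13$, and $p$ and $\Psi$ vanish for $s\ge\log\delta$.
For $s\le\log\delta$, that is for $\tau=e^s\le\delta$, we have
\begin{equation}\label{slow}
0\le\theta'\le\delta\theta,\qquad \tau\le3\delta\theta .
\end{equation}
The second inequality holds because $z\le\chi(z)\le\delta\chi(z)$ for
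$z=s-\log\delta\le0$.

Composing with $s=\log(c/b)$, we regard $\theta$, $p$ and $\Psi$ as functions
on $M$. Define
$$
u=\tfrac13\log\det A+\Psi,\qquad W=\tfrac13\nabla\log\det A-pZ,
$$
where $pZ$ is extended by zero outside $U$. Both $\Psi$ and $pZ$ are smooth on
$U$ and vanish on the open set $\{\tau>\delta\}$. These two sets cover $M$, so
$u$ and $W$ are smooth.

We first compare $u$ with $\log a$. As $\det A=b^3\tau(1+\tau)$ and $s\le0$,
$$
u=\log b+\tfrac13\log(1+\tau)+\tfrac13s+\int_s^0p(z)\,dz
=\log b+\tfrac13\log(1+\tau)-\int_s^0\theta(z)\,dz .
$$
The function $\theta$ decays exponentially at $-\infty$, so the last integral
is bounded in terms of $\delta$. Since $b\le a\le2b$, the same is true of
$|u-\log a|$.

It remains to prove~\eqref{key}. On $\{\tau>\delta\}$ we have $W=\nabla u$,
and $\dv W\le3$ by Proposition~\ref{logdet}. So~\eqref{key} holds there as
soon as $C_\e\ge1/\e$.

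Now consider a point where $\tau\le\delta$. Put
$$
\ell=(1-\theta)x+\theta y,\qquad G=|x|^2+\theta|y|^2 .
$$
Because $\theta\Sigma\le G$, the inequalities~\eqref{slow} give
\begin{equation}\label{small}
\tau(1+\Sigma)+\theta'\Sigma=O\big(\delta(1+G)\big).
\end{equation}
We have $\nabla u=\frac13\nabla\log\det A-p\nabla s$ and $W=\nabla u-pmY$. So
by~\eqref{e1} and~\eqref{e3},
\begin{equation}\label{grad}
\nabla u=\ell+O(\tau\Sigma^{1/2}),\qquad
W=\nabla u+9px_3e_3+O(\tau\Sigma^{1/2}).
\end{equation}
In particular $|W|^2\le C_1G$ for an absolute constant $C_1$.

Since $p'=-\theta'$,
$$
\dv W=\tfrac13\Delta\log\det A-p\dv Z+\theta'\la\nabla s,Z\ra .
$$
The last term is $O(\theta'\Sigma)$ by~\eqref{e3}. Insert~\eqref{e2}
and~\eqref{e4}, and use~\eqref{small} together with $\frac13-p=\theta$ and
$\frac43+2p=2(1-\theta)$. The result is
\begin{equation}\label{div}
\dv W=3+9p-\theta|y|^2-2(1-\theta)x_3^2+4\theta x_3y_3
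+O\big(\delta(1+G)\big).
\end{equation}

Let $\sigma\in[0,1]$ and put $\nu=9\sigma p$, so that
$0\le\nu\le3-9\theta$. With $Q$ as in Lemma~\ref{form}, the
formulas~\eqref{small}, \eqref{grad} and~\eqref{div} give
$$
2\sigma\la W,\nabla u\ra-\dv W-(2\sigma-\e)|\nabla u|^2
=Q+\e|\ell|^2-(3+9p)+O\big(\delta(1+G)\big).
$$
Here $3+9p\le6$, and Lemma~\ref{form} gives
$Q+\e|\ell|^2\ge\e(Q+|\ell|^2)\ge\e G/C_0$. So for an absolute constant $C_2$
the right side is at least
$$
\Big(\frac{\e}{C_0}-C_2\delta\Big)G-6-C_2\delta .
$$
Choose $\delta$ so that $C_2\delta\le\min\{\e,\ \e/(2C_0)\}$. The last
expression is then at least
$$
\frac{\e}{2C_0C_1}|W|^2-(6+\e).
$$
This is~\eqref{key} for all sufficiently large $C_\e$. The Main Lemma is
proved, and with it Theorems~\ref{thm:finite} and~\ref{thm:order} and the
Corollary. \qed

\begin{thebibliography}{99}

\bibitem{ACE}
H.~Alencar, M.~do~Carmo, and M.~F. Elbert,
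\emph{Stability of hypersurfaces with vanishing $r$-mean curvatures in
Euclidean spaces}, J. Reine Angew. Math. \textbf{554} (2003), 201--216.

\bibitem{ASZ}
H.~Alencar, W.~Santos, and D.~Zhou,
\emph{Stable hypersurfaces with constant scalar curvature},
Proc. Amer. Math. Soc. \textbf{138} (2010), 3301--3312.

\bibitem{dCE}
M.~do~Carmo and M.~F. Elbert,
\emph{On stable complete hypersurfaces with vanishing $r$-mean curvature},
Tohoku Math. J. (2) \textbf{56} (2004), 155--162.

\bibitem{dCP}
M.~do~Carmo and C.~K. Peng,
\emph{Stable complete minimal surfaces in $\R^3$ are planes},
Bull. Amer. Math. Soc. (N.S.) \textbf{1} (1979), 903--906.

\bibitem{FCS}
D.~Fischer-Colbrie and R.~Schoen,
\emph{The structure of complete stable minimal surfaces in $3$-manifolds of
non-negative scalar curvature},
Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem{GW}
S.~Gleason and T.~Wolff,
\emph{Lewy's harmonic gradient maps in higher dimensions},
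Comm. Partial Differential Equations \textbf{16} (1991), 1925--1968.

\bibitem{Lewy}
H.~Lewy,
\emph{On the non-vanishing of the Jacobian of a homeomorphism by harmonic
gradients}, Ann. of Math. (2) \textbf{88} (1968), 518--529.

\bibitem{Osserman}
R.~Osserman,
\emph{Global properties of minimal surfaces in $E^3$ and $E^n$},
Ann. of Math. (2) \textbf{80} (1964), 340--364.

\bibitem{Pogorelov}
A.~V. Pogorelov,
\emph{On the stability of minimal surfaces},
Dokl. Akad. Nauk SSSR \textbf{260} (1981), 293--295.

\bibitem{Reilly}
R.~C. Reilly,
\emph{Variational properties of functions of the mean curvatures for
hypersurfaces in space forms},
J. Differential Geometry \textbf{8} (1973), 465--477.

\bibitem{SSY}
R.~Schoen, L.~Simon, and S.-T. Yau,
\emph{Curvature estimates for minimal hypersurfaces},
Acta Math. \textbf{134} (1975), 275--288.

\bibitem{SN1}
G.~Silva~Neto,
\emph{On stable hypersurfaces with vanishing scalar curvature},
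Math. Z. \textbf{277} (2014), 481--497.

\bibitem{SN2}
G.~Silva~Neto,
\emph{Stable hypersurfaces with zero scalar curvature in Euclidean space},
Ark. Mat. \textbf{54} (2016), 233--241.

\bibitem{Walczak}
P.~G. Walczak,
\emph{An integral formula for a Riemannian manifold with two orthogonal
complementary distributions}, Colloq. Math. \textbf{58} (1990), 243--252.

\end{thebibliography}

\end{document}
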